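\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{enumitem}
\DeclareMathOperator*{\opt}{opt}
\DeclareMathOperator{\gap}{gap}
\newcommand{\R}{\mathbb{R}}

\title{Exact Solution of Discounted Stochastic Games with Low Treewidth in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study the computation of exact values and optimal strategies in Markov decision processes (MDPs) and turn-based stochastic games with $n$ vertices, treewidth $k$ and horizon $H$. The horizon bounds the expected length of a play, and is $1/(1-\gamma)$ for discount factor $\gamma$. We give a deterministic algorithm for games that uses $n\cdot(kH\log n)^{O(k)}$ arithmetic operations, for arbitrary real rewards and probabilities. For constant treewidth and a fixed discount factor this is near-linear, whereas the known bounds are quadratic even for MDPs. A second algorithm solves MDPs exactly with an expected $n^{3/2}\cdot(k\log(nH))^{O(1)}$ operations, so it stays subquadratic when the discount factor is polynomially close to~$1$.
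\end{abstract}

\section{Introduction}
This paper gives subquadratic algorithms for the exact quantitative analysis of probabilistic systems of low treewidth. We first describe the models and the problem.

\smallskip\noindent{\bf MDPs and stochastic games.}
In a turn-based stochastic game a token moves along the edges of a graph. Depending on the current vertex, the next edge is chosen by a maximizing player, by a minimizing player, or at random. An MDP is a game without the minimizer. MDPs model a controller in a random environment, and games add an adversarial part to the environment. The graphs that come from structured programs have small treewidth~\cite{Tho98}.

\smallskip\noindent{\bf The analysis problems.}
Qualitative analysis asks where an objective can be met with probability~$1$. Chatterjee and Łącki~\cite{CL13} showed that its two basic problems, maximal end-components and almost-sure reachability, take linear time on MDPs of constant treewidth. Both are now solvable on all MDPs in near-linear expected time~\cite{CDHS19}. Quantitative analysis asks for the optimal expected payoffs and for strategies that attain them. To our knowledge, low treewidth was not known to give a subquadratic exact algorithm for it, even with a fixed discount factor.

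\smallskip\noindent{\bf The horizon.}
We consider games in which the expected number of moves is at most $H$, whatever the players do. Discounted games are the main example, with $H=1/(1-\gamma)$. Reachability and total-reward objectives are covered as well, if plays stop within $H$ moves in expectation.

\smallskip\noindent{\bf Significance of exact analysis.}
For small $H$, value iteration quickly gives a few digits of every value. This does not tell which moves are optimal, or whether a value reaches a threshold in a specification. Two moves can differ by only $\gamma^{\Omega(n)}$ already on a tree with rewards in $\{0,1\}$, and different vertices may have to be decided at $\Omega(n)$ different scales. The difficulty is to avoid a pass over the whole graph for every scale.

\smallskip\noindent{\bf Previous results.}
For a fixed discount factor, strongly polynomial algorithms are due to Ye~\cite{Ye05,Ye11} for MDPs and to Hansen, Miltersen and Zwick~\cite{HMZ13} for games. The bounds on the number of iterations are at least linear in the number of edges. Asadi et al.~\cite{ACGMP20} implement one step of strategy iteration in linear time on MDPs of constant treewidth, which leads to a quadratic total. Graur, Sidford and Tu~\cite{GST26} reduce the exact solution of a discounted MDP to a roughly linear number of strategy evaluations and approximate solutions, which is again quadratic. Dong, Lee and Ye~\cite{DLY21} solve linear programs of low treewidth in near-linear time per digit of accuracy, but an exact solution can need $\Omega(n)$ digits.

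\smallskip\noindent{\bf Our contributions.}
We count arithmetic operations and comparisons. Our bounds do not depend on the rewards, and depend on the probabilities only through $H$.
\begin{enumerate}
\item We solve stochastic games of treewidth $k$ exactly and deterministically in time $n\cdot(kH\log n)^{O(k)}$ (Theorem~\ref{thm:main}). For constant $k$ this is $n\log^{O(1)}n$ if $H$ is polylogarithmic, and $n^{1+o(1)}$ if $H=n^{o(1)}$.
\item We solve MDPs of treewidth $k$ exactly in expected time $n^{3/2}\cdot(k\log(nH))^{O(1)}$. The same method solves games deterministically with an additional factor $H$ (Theorem~\ref{thm:second}).
\end{enumerate}
We do not remove the dependence on the horizon. In particular, we obtain no subquadratic bound for reachability objectives when plays can have exponential expected length.

Both algorithms delete suboptimal moves until only optimal ones remain. The main new ingredient is a data structure that finds the next suboptimal move in polylogarithmic time for constant $k$ and $H$, however small its disadvantage is. It rests on a scaling property. Up to a linear term, the values in a part of the game are a positively homogeneous function of $O(k)$ linear forms in the values on its boundary. One small table therefore describes the part at all scales at once. We measure the error of a table as a shift of the rewards, so that errors add up, and do not multiply, along the tree decomposition.

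\smallskip\noindent{\bf Related works.}
The elimination of suboptimal actions goes back to MacQueen~\cite{Mac67}. That a solution of good relative accuracy exposes such an action underlies~\cite{Ye05,Ye11,HMZ13,GST26}, in the spirit of Tardos~\cite{Tar86}. We also use barycentric spanners~\cite{AK08} and the merging of $\varepsilon$-kernels~\cite{AHV04}. Without a bound on the horizon, Chatterjee et al.~\cite{CMSS23} solve games of constant treewidth in quasi-polynomial time. Recent preprints give strongly polynomial algorithms for linear programming~\cite{LP26} and polynomial-time approximation of general stochastic games~\cite{CSG26}. These results are more general than ours, and do not aim at subquadratic time.

\section{Preliminaries}
We define the games and bring them into a form that follows the tree decomposition. The norm $\|\cdot\|$ is the maximum norm, and vectors are compared coordinatewise.

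\subsection{Stochastic games and their values}
A \emph{game} consists of a directed graph $(V,E)$ with $n$ vertices, each of which has an out-edge, and a partition $(V_1,V_2,V_P)$ of $V$. The out-edges of each $u\in V_P$ carry positive probabilities $P(e)$ that sum to~$1$. Every edge has a reward $r(e)\in\R$ and a continuation probability $\gamma(e)\in[0,1]$. When $e$ is traversed, player~2 pays $r(e)$ to player~1, and the play stops with probability $1-\gamma(e)$. The game is an \emph{MDP} if $V_2=\emptyset$.

We are given an integer $H$, the \emph{horizon}, that bounds the expected number of moves from every vertex under all strategies. The \emph{value vector} $v$ is the unique vector such that $v(u)$ is the maximum, the minimum or the $P$-average of $r(uw)+\gamma(uw)v(w)$ over the out-edges $uw$, for $u$ in $V_1$, $V_2$ or $V_P$ respectively. Strategies that choose edges attaining the maximum or minimum are optimal~\cite{Sha53}. To \emph{solve} the game is to compute $v$ and such strategies.

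\subsection{Tree decompositions and a normal form}
A \emph{tree decomposition} of a graph is a tree whose nodes $d$ carry bags $B_d\subseteq V$. Both ends of each edge lie in a common bag, and the bags containing a given vertex form a nonempty subtree. Its \emph{width} is the largest bag size minus one. We assume that a decomposition of width $k\ge1$ with $O(n)$ nodes is given. For constant $k$ it can be found in linear time~\cite{Bod96}.

\begin{lemma}[\cite{BH98}]\label{lem:balanced}
Such a decomposition can be turned, in time $n\cdot(k\log n)^{O(1)}$, into a rooted binary one with $O(n)$ nodes, $O(\log n)$ levels and width at most $3k+2$.
\end{lemma}

It is convenient to work with \emph{states} and \emph{actions}. Each state $u$ has a nonempty set $A(u)$ of actions and an operator $\opt\in\{\max,\min\}$. An action $a$ has a reward $r_a$ and a nonnegative vector $p_a$, indexed by states, whose entries sum to at most~$1$. The values satisfy $v(u)=\opt_{a\in A(u)}(r_a+p_a\cdot v)$.

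\begin{lemma}\label{lem:normal}
In time $n\cdot(k\log n)^{O(1)}$, solving a game reduces to solving one in the following \emph{normal form}, where $b=3k+3$. MDPs are reduced to MDPs.
\begin{enumerate}
\item The states are partitioned into sets $S_d$ of size at most $b$, indexed by the nodes of a rooted binary tree with $O(n)$ nodes and $D=O(\log n)$ levels. Each state has at most $b+2$ actions.
\item Each node $d$ has a set $X_d$ of at most $b$ \emph{exits}. The root has none, and $X_c\subseteq X_d\cup S_d$ for each child $c$ of $d$. The actions of states in $S_d$ lead only to $X_d$, to $S_d$, and to the sets $S_c$ of the children.
\item There is a vector $h$ with $1\le h\le 2DH$ and $p_a\cdot h\le h(u)-1$ for all $a\in A(u)$.
\end{enumerate}
\end{lemma}

The proof is in the appendix. From now on the game is in normal form and we write $H$ for $2DH$, which does not affect the claimed bounds. Thus
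\begin{equation}\label{eq:h}
p_a\cdot h\le(1-1/H)\,h(u)\qquad\text{for all }a\in A(u).
\end{equation}
The vector $h$ is used only in the analysis.

\smallskip\noindent{\em Subgames.}
Let $W_d$ be the union of the sets $S_c$ in the subtree of $d$, and let $A_d$ be the set of actions of these states. We discard nodes with $W_d=\emptyset$. A \emph{context} for $d$ is a real vector $y$ indexed by $X_d\cup\{\star\}$. It assigns payoffs to the exits, and $y(\star)$ multiplies all rewards. For $z\in\R^{W_d}$, $u\in W_d$ and $a\in A(u)$, the \emph{residual} of $a$ is
\[
\rho_a(z,y)=y(\star)\,r_a+\sum_{w\in W_d}p_a(w)z(w)+\sum_{w\in X_d}p_a(w)y(w)-z(u).
\]
It is linear in $(z,y)$. For $\delta\in\R$, let $v_d^\delta(y)$ be the unique $z$ such that $\opt_{a\in A(u)}\rho_a(z,y)+\delta=0$ for all $u\in W_d$. This is the value vector of the subgame when $\delta$ is added to every reward. Put
\[
v_d=v_d^0,\qquad \gap_d(a,y)=|\rho_a(v_d(y),y)|,\qquad \Gamma_d(y)=\max_{a\in A_d}\gap_d(a,y).
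\]
A context for $d$ and a vector on $S_d$ \emph{induce} a context for each child $c$. By uniqueness, $v_d^\delta(y)$ agrees on $W_c$ with $v_c^\delta$ at the context that it induces.

\begin{lemma}\label{lem:basic}
Let $y,y'$ be contexts for $d$ with $y(\star)=y'(\star)$, and let $\lambda\ge0$.
\begin{enumerate}[label=(\alph*)]
\item If $y'\le y+\lambda h$ on $X_d$, then $v_d^\delta(y')\le v_d^\delta(y)+\lambda h$. Moreover, $\|v_d(y)-v_d(y')\|\le\|y-y'\|$, so the gaps at $y$ and $y'$ differ by at most $2\|y-y'\|$.
\item $v_d^\delta(y)+\lambda\le v_d^{\delta+\lambda}(y)\le v_d^\delta(y)+\lambda h$.
\item If $|\opt_{a\in A(u)}\rho_a(z,y)|\le\lambda$ for all $u\in W_d$, then $\|z-v_d(y)\|\le H\lambda$.
\end{enumerate}
\end{lemma}

This proof is also in the appendix. The whole game is the subgame of the root with $y(\star)=1$. An action is \emph{suboptimal} if its gap in the whole game is positive. Deleting a suboptimal action leaves $v$ unchanged, and its state keeps an action of gap~$0$.

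\smallskip\noindent{\em The base selection.}
Our algorithms keep an arbitrary selection $\pi$ of one remaining action per state. Let $\bar v_d(y)$ be the value vector of the subgame restricted to $\pi$, and put
\[
s_d(y)=\bigl(\rho_a(\bar v_d(y),y)\bigr)_{a\in A_d},\qquad N_d(y)=\|s_d(y)\|.
\]
Both $\bar v_d$ and $s_d$ are linear maps. Apply Lemma~\ref{lem:basic}(c) to the subgame and to its restriction to $\pi$. Changing $z$ by at most $\lambda$ changes a residual by at most $2\lambda$, so for every $z$
\begin{equation}\label{eq:equiv}
\Gamma_d(y),\ N_d(y)\ \le\ 3H\max_{a\in A_d}|\rho_a(z,y)|.
\end{equation}
In particular $\Gamma_d(y)$ and $N_d(y)$ are within a factor $3H$ of each other. If they vanish for the whole game, then $\pi$ is optimal.

\section{A Near-Linear Algorithm for Constant Treewidth}
We build a data structure that reports a suboptimal action whenever one exists, and that can be updated quickly when this action is deleted.

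\subsection{The scaling property}
The next lemma transfers a solution between contexts whose residuals are nearly proportional. The contexts themselves may be far apart.

\begin{lemma}\label{lem:scaling}
Let $y,y'$ be any contexts for $d$, let $\tau>0$, and suppose that $\|s_d(y)-\tau s_d(y')\|\le\lambda$. Then for all $\delta\in\R$
\[
v_d^{\tau\delta-\lambda}(y)\ \le\ \bar v_d(y)+\tau\bigl(v_d^{\delta}(y')-\bar v_d(y')\bigr)\ \le\ v_d^{\tau\delta+\lambda}(y),
\]
and $|\gap_d(a,y)-\tau\gap_d(a,y')|\le3H\lambda$ for all $a\in A_d$.
\end{lemma}
\begin{proof}
For $s\in\R^{A_d}$, let $F(s)$ be the value vector of the subgame with rewards $s$ and payoff $0$ at the exits. The map $F$ is monotone and positively homogeneous, and it is $H$-Lipschitz by Lemma~\ref{lem:basic}(c). Substituting $z=\bar v_d(y)+z'$ in the equations for $v_d^\delta(y)$ gives
\[
v_d^\delta(y)=\bar v_d(y)+F(s_d(y)+\delta).
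\]
The middle term of the claim is therefore $\bar v_d(y)+F(\tau s_d(y')+\tau\delta)$, and monotonicity gives both inequalities. For $a\in A(u)$ we have $\gap_d(a,y)=|s_a+p_a\cdot F(s)-F(s)(u)|$ with $s=s_d(y)$. This expression is positively homogeneous and $(1+2H)$-Lipschitz in $s$.
\qed
\end{proof}

The vector $s_d(y)$ is long, but it ranges over a space of dimension at most $q=b+1$. We obtain good coordinates for this space from the following standard fact, proved in the appendix.

\begin{lemma}\label{lem:kernel}
Let $\mathcal F$ be a finite set of linear forms in at most $q$ variables. In time $|\mathcal F|\cdot(qD)^{O(q)}$ one can find
\begin{enumerate}
\item linearly independent forms in $\mathcal F$, a \emph{spanner}, such that every form in $\mathcal F$ is a combination of them with coefficients in $[-2,2]$, and
\item a \emph{kernel} $\mathcal K\subseteq\mathcal F$ of size $(qD)^{O(q)}$ such that $\max_{f\in\mathcal F}|f(y)|\le(1+1/D)\max_{f\in\mathcal K}|f(y)|$ for all $y$.
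\end{enumerate}
\end{lemma}

Each node $d$ stores the matrix of $y\mapsto\bar v_d(y)|_{S_d}$. It is obtained from the matrices of the children by solving a nonsingular linear system with $|S_d|$ unknowns. Let $\mathcal F_d$ consist of the coordinates of $s_d$ that belong to the actions of $S_d$ and to the actions in the kernels of the children. The latter are the children's forms, composed with the context induced by $\bar v_d(y)$. The node stores a spanner and a kernel of $\mathcal F_d$.

Let $t_d(y)$ be the vector of values of the spanner forms at $y$. The kernels lose a factor at most $(1+1/D)^D<3$ in total, so
\begin{equation}\label{eq:coord}
\|t_d(y)\|\le N_d(y)\le6q\,\|t_d(y)\|\qquad\text{for all contexts }y.
\end{equation}

\subsection{The data structure}
\begin{definition}
Let $y$ be a context for $d$ and let $\Gamma=\Gamma_d(y)$. An \emph{answer} is a triple $(x,a,g)\in\R^{S_d}\times A_d\times\R$. It is \emph{$(\alpha,\zeta)$-accurate} if
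\begin{enumerate}[label=(\roman*)]
\item $v_d^{-\alpha\Gamma}(y)\le x\le v_d^{\alpha\Gamma}(y)$ on $S_d$, and
\item $|g-\Gamma|\le\zeta\Gamma$ and $|g-\gap_d(a,y)|\le\zeta\Gamma$.
\end{enumerate}
\end{definition}

We use the parameters
\[
\beta=\frac1{200D^2H^2},\quad \alpha^*=5D\beta,\quad \theta=H\alpha^*=\frac1{40DH},\quad \eta=\frac{\beta}{18qH},
\]
and $J=\lceil2H\ln(H/\beta)\rceil$. Each node has a table and two procedures.

\begin{itemize}
\item \textbf{Solve$(d,y)$.} Set $x_0=\bar v_d(y)|_{S_d}$. For $i=0,\dots,2J$, query each child $c$ at the context induced by $y$ and $x_i$. Let $z_i$ consist of $y$ on $X_d$, of $x_i$ on $S_d$, and of the returned vectors on the sets $S_c$. For $u\in S_d$ put
\[
x_{i+1}(u)=\opt_{a\in A(u)}\bigl(y(\star)r_a+p_a\cdot z_i\bigr).
\]
The \emph{candidates} are the pairs $(a,g)$ returned by the children for $i=2J$, and the pairs $(a,|y(\star)r_a+p_a\cdot z_{2J}-x_{2J}(u)|)$ with $u\in S_d$ and $a\in A(u)$. Return $x_{2J}$ and a candidate with the largest second component.

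\item \textbf{Table.} Consider every vector $t'$ of the dimension of $t_d$ with $\|t'\|=1$ and entries in $\eta\mathbb Z$. Choose $y'$ with $t_d(y')=t'$, and let $(x',a',g')$ be the result of Solve$(d,y')$. Under the key $t'$ store $w'=x'-\bar v_d(y')|_{S_d}$, $a'$ and $g'$, with all numbers rounded to multiples of $\beta/(3H)$.

\item \textbf{Query$(d,y)$.} Let $\tau=\|t_d(y)\|$. If $\tau=0$, return $\bar v_d(y)|_{S_d}$, any action of $A_d$, and $0$. Otherwise take a key $t'$ with $\|t_d(y)/\tau-t'\|\le\eta$, and return $(\bar v_d(y)|_{S_d}+\tau w',\ a',\ \tau g')$.
\end{itemize}

A query reads only the data of its own node. The next two lemmas bound the loss of accuracy in one level.

\begin{lemma}\label{lem:solve}
Suppose that all queries to the children of $d$ are $(\alpha,\zeta)$-accurate, where $\alpha\le\alpha^*-5\beta$ and $\zeta\le1$. Then Solve$(d,y)$ is $(\alpha+2\beta,\zeta+4\theta)$-accurate for every $y$.
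\end{lemma}
\begin{proof}
Write $v^\delta=v_d^\delta(y)$ and $\Gamma=\Gamma_d(y)$.

\emph{The first $J$ steps.} Let $E_i\ge0$ be least such that $|x_i-v^0|\le E_ih$ on $S_d$. Lemma~\ref{lem:basic}(c), applied to $\pi$, gives $E_0\le H\Gamma$. By Lemma~\ref{lem:basic}(a), the exact values of a child at its $i$-th context are within $E_ih$ of $v^0$, and its gaps there are at most $\Gamma+2HE_i$. Put $\delta_i=\alpha(\Gamma+2HE_i)$. By Lemma~\ref{lem:basic}(b), the vector returned by the child is within $(E_i+\delta_i)h$ of $v^0$. Using~\eqref{eq:h} and $2H\alpha\le1/(2H)$, we get
\[
E_{i+1}\le\Bigl(1-\frac1H\Bigr)(E_i+\delta_i)\le\Bigl(1-\frac1{2H}\Bigr)E_i+\alpha^*\Gamma .
\]
For $i\ge J$ it follows that $E_i\le\beta\Gamma+2H\alpha^*\Gamma\le3H\alpha^*\Gamma$. Since $6H^2(\alpha^*)^2\le\beta$, we have $\delta_i\le\delta:=(\alpha+\beta)\Gamma$ for these $i$.

\emph{The next $J$ steps.} Let $U_i\ge0$ be least such that $x_i\le v^\delta+U_ih$ on $S_d$. Then $U_J\le E_J\le\Gamma$. For $i\ge J$, the vector returned by a child $c$ is at most $v_c^\delta$ at its $i$-th context. By Lemma~\ref{lem:basic}(a), this is at most $v^\delta+U_ih$. The equations of $v^\delta$ and~\eqref{eq:h} now give
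\[
x_{i+1}\le v^\delta-\delta+(1-1/H)U_ih .
\]
Hence $U_{2J}\le\beta\Gamma/H$, and Lemma~\ref{lem:basic}(b) yields $x_{2J}\le v^\delta+\beta\Gamma\le v^{\delta+\beta\Gamma}$. The lower bound is symmetric, which proves~(i).

\emph{The candidates.} By~(i), $x_{2J}$ is within $\theta\Gamma$ of $v^0$. The gaps of a child at its last context thus differ from the gaps at $y$ by at most $2\theta\Gamma$. The number $g$ that it returns differs by at most
\[
\zeta(1+2\theta)\Gamma+2\theta\Gamma\le(\zeta+4\theta)\Gamma
\]
both from the gap at $y$ of its action and from the largest gap at $y$ in its subtree. The vector that it returns is within $\theta\Gamma+H\alpha^*\cdot2\Gamma=3\theta\Gamma$ of $v^0$. So the gaps of the actions of $S_d$ are estimated with error at most $4\theta\Gamma$. Taking the largest estimate gives~(ii).
\qed
\end{proof}

\begin{lemma}\label{lem:query}
If the subtree of $d$ has at most $j\le D$ levels, then every query to $d$ is $(5j\beta,6j\theta)$-accurate.
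\end{lemma}
\begin{proof}
We use induction on $j$, with $\alpha=5(j-1)\beta$ and $\zeta=6(j-1)\theta$. For a leaf the hypothesis of Lemma~\ref{lem:solve} is vacuous. If $\tau=0$, then $N_d(y)=\Gamma_d(y)=0$ by~\eqref{eq:coord} and~\eqref{eq:equiv}, and the answer is exact.

Otherwise let $y'$ be the context of the key that is used. We have $\Gamma_d(y')\ge N_d(y')/(3H)\ge1/(3H)$, so rounding changes each stored number by at most $\beta\Gamma_d(y')$. By Lemmas~\ref{lem:solve} and~\ref{lem:basic}(b), the stored answer for $y'$ is $(\alpha',\zeta')$-accurate, where $\alpha'=\alpha+3\beta$ and $\zeta'=\zeta+4\theta+\beta$.

Let $\Gamma=\Gamma_d(y)$. By linearity, \eqref{eq:coord} and~\eqref{eq:equiv},
\[
\|s_d(y)-\tau s_d(y')\|=N_d(y-\tau y')\le6q\eta\tau\le18qH\eta\,\Gamma=\beta\Gamma .
\]
Apply Lemma~\ref{lem:scaling} with $\lambda=\beta\Gamma$. It gives $\tau\Gamma_d(y')\le(1+3H\beta)\Gamma$, and it shows that the returned answer has the accuracy parameters
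\begin{align*}
\alpha'(1+3H\beta)+\beta&\le\alpha+5\beta,\\
\zeta'(1+3H\beta)+3H\beta&\le\zeta+4\theta+7H\beta\le\zeta+6\theta .
\end{align*}
Here we used $3H\alpha'\le1$, $\zeta'\le1$ and $\theta\ge5H\beta$.
\qed
\end{proof}

The algorithm builds the data of all nodes bottom-up, and then repeats the following step. It queries the root with $y(\star)=1$. If $\tau=0$, then $\pi$ is optimal, and the stored matrices give all values in one top-down pass. Otherwise the largest gap $\Gamma$ of the game is positive. By Lemma~\ref{lem:query} the returned action has gap at least $(1-12D\theta)\Gamma>0$. The algorithm deletes it, repairs $\pi$ if necessary, and rebuilds the nodes on the path from its state to the root. No other subgame has changed.

\smallskip\noindent{\em Running time analysis.}
A table has at most $(2/\eta+1)^q$ entries, each computed with $O(J)$ queries. Rounding and the search for a key take $O(\log(1/\eta))$ comparisons per coordinate. A node is therefore rebuilt in time $(kDH)^{O(k)}$. There are $O(nk^2)$ deletions, and each rebuilds at most $D$ nodes. This proves our main result.

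\begin{theorem}\label{thm:main}
A stochastic game with $n$ vertices and horizon $H$, given with a tree decomposition of width $k$, can be solved deterministically with $n\cdot(kH\log n)^{O(k)}$ arithmetic operations and comparisons.
\end{theorem}

On rational input, all numbers have length polynomial in $H$ and the input length. Indeed, the stored matrices and forms solve linear systems given by the input, the table entries are rounded, and each step of Solve applies a linear map built from these data. For fixed $k$ and $H$ the algorithm is thus strongly polynomial.

\section{A Subquadratic Algorithm for Larger Treewidth and Horizon}
We now replace the tables by calls to an approximate solver. We cut the game into about $\sqrt n$ pieces and show that most calls involve only pieces in which actions are deleted, or a comparable number of others. In this section we work in the real RAM with square roots. Let $M=O(nk^2)$ be the initial number of actions.

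\subsection{Approximate solutions}
We use the following result. The dual graph of a matrix has the rows as vertices, and joins two rows if some column is nonzero in both.

\begin{theorem}[{\cite[Theorem 1.1]{DLY21}}]\label{thm:dly}
Consider $\min\{c^\top f: Cf=o,\ l\le f\le u\}$, where $C$ has $m$ columns and full row rank. Suppose that a tree decomposition of width $\omega$ of the dual graph of $C$ is given, and that some feasible $f$ satisfies $l+\sigma\le f\le u-\sigma$. Let $R=\|u-l\|_2$ and $0<\xi\le1/2$. A feasible point with cost within $\xi\|c\|_2R$ of the optimum can be found in expected time $\widetilde O(m\omega^2\log(R/(\sigma\xi)))$.
\end{theorem}

\begin{lemma}\label{lem:approx}
Let a game in normal form with $\nu\ge2$ nodes be given, together with a vector $x_0$ at which all residuals have absolute value at most $\lambda$. Let $0<\xi\le1/2$. A vector within $\xi\lambda$ of the value vector can be computed in time $\nu H\cdot(k\log(\nu H/\xi))^{O(1)}$. For an MDP, expected time $\nu\cdot(k\log(\nu H/\xi))^{O(1)}$ suffices.
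\end{lemma}
\begin{proof}
The initial error is at most $H\lambda$. By~\eqref{eq:h}, $O(H\log(H/\xi))$ rounds of value iteration prove the first claim.

For an MDP with $m$ actions, maximize $\sum_a\rho_a(x_0)f_a$ subject to $0\le f_a\le2mH$ and
\[
\sum_{a\in A(u)}f_a-\sum_ap_a(u)f_a=1\qquad\text{for all states }u.
\]
The nonnegative solutions of these equations are the expected action counts of randomized memoryless strategies, summed over all start states. They satisfy $\sum_af_a\le mH$. The uniform strategy has $f_a\ge1/m$ for all $a$, so we may take $\sigma=1/m$. The columns of any selection form a nonsingular matrix. The bags $X_d\cup S_d\cup\bigcup_cS_c$, with $c$ ranging over the children of $d$, form a decomposition of the dual graph of width less than $4b$.

Theorem~\ref{thm:dly} thus gives a strategy whose objective is within $\xi\lambda$ of the optimum. If $x$ is its value vector, the objective equals $\sum_u(x(u)-x_0(u))$. Since $x\le v$, we get $\|x-v\|\le\xi\lambda$. We compute $x$ by elimination along the tree.
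\qed
\end{proof}

\subsection{The algorithm}
Call a node a \emph{top node} if it is the root or its subtree has more than $\sqrt n$ nodes. The remaining maximal subtrees are the \emph{pieces}, and we identify each piece with its root. Each level has $O(\sqrt n)$ top nodes, so the number of top nodes and the number $r$ of pieces are $O(D\sqrt n)$. For a piece $d$ define
\[
\Phi_d(y)=\min_{z\in\R^{W_d}}\Bigl(\sum_{a\in A_d}\rho_a(z,y)^2\Bigr)^{1/2}.
\]
This seminorm measures how far $y$ is from making all actions of the piece equally good. It can only decrease when actions are deleted. The quadratic form $\Phi_d^2$ and the matrix of $\bar v_d|_{S_d}$ are computed by elimination along the subtree in time $\sqrt n\cdot k^{O(1)}$, and we recompute them whenever the piece changes. By~\eqref{eq:equiv} and the definition,
\begin{equation}\label{eq:phi}
\Gamma_d,\,N_d\le3H\Phi_d,\qquad \Phi_d\le\sqrt M\min(\Gamma_d,N_d).
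\end{equation}
Taking $z=0$ shows that $\Phi_d(y)\le\sqrt M\|y\|$ if $y(\star)=0$. So $\Phi_d$ is $\sqrt M$-Lipschitz in the payoffs of the exits.

We read a vector on the states as a context by restricting it to $X_d$ and setting the $\star$-coordinate to~$1$. Let $\bar v$ be the value vector of $\pi$ in the whole game. To \emph{freeze} a piece is to restrict it to $\pi$. A frozen piece is represented by the states $S_d$ alone, each with the single action given by $\bar v_d$. This preserves the normal form with the same vector $h$. Put
\[
K=(64H^2M)^2,\qquad L=2\lceil\log_2(r+1)\rceil+1,\qquad \kappa=K^{-L-3}.
\]
We repeat Algorithm~\ref{alg:round} until it stops.

\begin{algorithm}
\caption{\textsc{Round}}\label{alg:round}
\begin{algorithmic}[1]
\State compute $\bar v$ on the top nodes and on the roots of the pieces
\State $\varepsilon:=$ the maximum of $|\rho_a(\bar v)|$ over top actions $a$ and of $\Phi_d(\bar v)$ over pieces $d$
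\If{$\varepsilon=0$} stop and return $\pi$ and its values \EndIf
\State for each piece $d$, $c_d:=\min_{y(\star)=1}\bigl(\Phi_d(y)^2+\kappa^2\|y-\bar v\|_2^2\bigr)^{1/2}$
\State let $\tau_i=\varepsilon K^{-i}$, and let $n_i$ be the number of pieces with $c_d>\tau_i$
\State $j:=$ the least odd positive integer with $n_{j+2}\le2n_j$
\State $G':=$ the game in which all pieces with $c_d\le\tau_{j+2}$ are frozen
\State $x:=$ the values of $G'$ up to error $\tau_{j+2}$
\If{$\Phi_d(x)\le\tau_{j+1}$ for all frozen pieces $d$} \Comment{local round}
 \State delete all actions outside the frozen pieces with $|\rho_a(x)|>14H^2\tau_{j+1}$
\Else \Comment{global round}
 \State $x':=$ the values of the whole game up to error $\tau_{j+3}$
 \State delete all actions with $|\rho_a(x')|>2\tau_{j+3}$
\EndIf
\end{algorithmic}
\end{algorithm}

By~\eqref{eq:phi}, all residuals at $\bar v$ are at most $3H\varepsilon$ in absolute value. So $\pi$ is optimal if $\varepsilon=0$, and in general $\|v-\bar v\|\le3H^2\varepsilon$. Every rejected odd index $i$ has $n_{i+2}\ge2n_i+1$, hence $j\le L$. On the exits of every piece we therefore have
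\begin{equation}\label{eq:kappa}
\kappa\|v-\bar v\|_2\le\tau_{j+2}.
\end{equation}
Below, $v'$ is the value vector of $G'$, extended to the frozen pieces by means of $\pi$.

\begin{lemma}\label{lem:local}
A local round deletes only suboptimal actions, and it deletes at least $\max(1,n_j)$ of them.
\end{lemma}
\begin{proof}
Each frozen piece has $\Phi_d(v')\le\tau_{j+1}+\sqrt M\tau_{j+2}\le2\tau_{j+1}$. By~\eqref{eq:phi}, its residuals at $v'$ are at most $6H\tau_{j+1}$ in absolute value. At all other states $v'$ satisfies the equations of the game. Lemma~\ref{lem:basic}(c) gives $\|v'-v\|\le6H^2\tau_{j+1}$, so $x$ is within $7H^2\tau_{j+1}$ of $v$. Thus every deleted action is suboptimal, and every action outside the frozen pieces with gap above $28H^2\tau_{j+1}$ is deleted. The gaps inside frozen pieces are at most $18H^2\tau_{j+1}$.

By~\eqref{eq:equiv} and~\eqref{eq:phi}, some action has gap at least $\varepsilon/(3H\sqrt M)>28H^2\tau_{j+1}$, and it is deleted. If $c_d>\tau_j$, then the choice $y=v$ and~\eqref{eq:kappa} show that $\Phi_d(v)\ge\tau_j/2$. Such a piece contains an action with gap at least $\tau_j/(2\sqrt M)>28H^2\tau_{j+1}$, which is deleted as well.
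\qed
\end{proof}

\begin{lemma}\label{lem:global}
A global round deletes only suboptimal actions. There are $O(rbL)$ global rounds.
\end{lemma}
\begin{proof}
The residuals at $x'$ and at $v$ differ by at most $2\tau_{j+3}$. This proves the first claim, and shows that all gaps are at most $4\tau_{j+3}$ after the round.

For contexts $z$ with $z(\star)=0$, put $\Psi_d(z)^2=\Phi_d(z)^2+\kappa^2\|z\|_2^2$. This positive definite form never increases during the algorithm, and its determinant lies between $\kappa^{2b}$ and $(M+1)^b$. It suffices to show that each global round divides the determinant of some piece by at least $K$.

Let $\varphi$ be the largest value of $\Phi_d(v)$ over the frozen pieces. By~\eqref{eq:phi}, $v$ satisfies the equations of the game with these pieces restricted to $\pi$ up to error $3H\varphi$. Hence $\|v'-v\|\le3H^2\varphi$. Since the test failed,
\[
\tau_{j+1}<\varphi+\sqrt M\,(3H^2\varphi+\tau_{j+2}),
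\]
and so $\varphi\ge\tau_{j+1}/(8H^2\sqrt M)\ge8\sqrt K\,\tau_{j+2}$.

Let the frozen piece $d$ attain $\varphi$, let $y$ attain the minimum that defines $c_d\le\tau_{j+2}$, and put $z=y-v$. Before the round,
\[
\Psi_d(z)\ge\Phi_d(v)-\Phi_d(y)\ge\varphi-\tau_{j+2}\ge4\sqrt K\,\tau_{j+2}.
\]
After the round $\Phi_d(v)\le4\sqrt M\tau_{j+3}\le\tau_{j+2}$. With the vector $\bar v$ of this round and~\eqref{eq:kappa}, we then have
\[
\Psi_d(z)\le\Phi_d(y)+\Phi_d(v)+\kappa\|y-\bar v\|_2+\kappa\|\bar v-v\|_2\le4\tau_{j+2}.
\]
Relative to the old form, all eigenvalues of the new form are at most $1$, and one is at most $1/K$. The determinant drops as claimed.
\qed
\end{proof}

\noindent{\em Running time analysis.}
We call Lemma~\ref{lem:approx} with $x_0=\bar v$, $\lambda=3H\varepsilon$ and $\log(1/\xi)=O(L\log K)$. We suppress factors $(k\log(nH))^{O(1)}$, and for games also the factor $H$. At most $2n_j$ pieces are not frozen, so a local round costs $(1+n_j)\sqrt n$. By Lemma~\ref{lem:local}, all local rounds together cost $M\sqrt n$. A global round costs $n$, and by Lemma~\ref{lem:global} all of them together cost $n^{3/2}$.

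\begin{theorem}\label{thm:second}
An MDP with $n$ vertices and horizon $H$, given with a tree decomposition of width $k$, can be solved in expected time $n^{3/2}\cdot(k\log(nH))^{O(1)}$. A stochastic game can be solved deterministically in time $n^{3/2}H\cdot(k\log(nH))^{O(1)}$.
\end{theorem}

\noindent{\em Concluding remarks.}
For constant treewidth and a fixed discount factor, finding optimal strategies costs only a polylogarithmic factor more than evaluating one pair of strategies. It remains open whether a near-linear bound is possible with polylogarithmic dependence on the horizon, or with no dependence on it at all.

\appendix
\section*{Appendix}

\section{Proof of Lemma~\ref{lem:normal}}
Take the decomposition of Lemma~\ref{lem:balanced} and assign each edge to a node whose bag contains both of its ends. For $u\in B_d$, let $E(u,d)$ be the set of out-edges of $u$ assigned within the subtree of $d$. The set $S_d$ contains a state $(u,d)$ whenever $E(u,d)\neq\emptyset$. Let $d_u$ be the highest node whose bag contains $u$. Then $E(u,d_u)$ contains all out-edges of $u$, and we identify $u$ with $(u,d_u)$. Put $X_d=\{w\in B_d:d_w\ne d\}$.

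The state $(u,d)$ has two kinds of options. For each edge $e=uw$ assigned to $d$, it may collect $r(e)$ and move to $w$ with probability $\gamma(e)$. For each child $c$ such that $(u,c)$ exists, it may move to $(u,c)$ with probability $1$ and no reward. If $u$ belongs to a player, the options are the actions and the operator is that player's. If $u\in V_P$, there is a single action. It averages the options with the weights $P(e)/P(E(u,d))$ and $P(E(u,c))/P(E(u,d))$.

Properties 1 and 2 follow because the bags containing a vertex form a subtree. At most $D$ moves are made until an original edge has been traversed. Hence the maximal expected number $h$ of moves from a state is at most $D(H+1)\le2DH$. It satisfies $h(u)=1+\max_{a\in A(u)}p_a\cdot h$, which gives property~3.

Assign to $(u,d)$ the maximum, the minimum or the conditional average of $r(uw)+\gamma(uw)v(w)$ over $uw\in E(u,d)$. This solves the new equations, so the values of the original vertices are preserved. Following actions of gap $0$ from the state of a player's vertex $u$ leads to an optimal edge of $u$.
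\qed

\section{Proof of Lemma~\ref{lem:basic}}
The map that sends $z$ to the vector with entries $z(u)+\opt_a\rho_a(z,y)+\delta$ is monotone. By~\eqref{eq:h} it is a contraction in the norm $\max_u|z(u)|/h(u)$. So it has a unique fixed point, and iterating it gives a comparison principle: if $\opt_a\rho_a(z,y)+\delta\le0$ at all states, then $v_d^\delta(y)\le z$. The same holds with both inequalities reversed.

\begin{enumerate}[label=(\alph*)]
\item As $p_a\cdot h\le h(u)$, no residual increases when $(v_d^\delta(y),y)$ is replaced by $(v_d^\delta(y)+\lambda h,y')$. The comparison principle gives the first claim. The same argument with the all-ones vector in place of $h$ gives the second.
\item Adding $\lambda h$ on $W_d$ lowers every residual by at least $\lambda$. Adding the constant $\lambda$ on $W_d$ lowers every residual by at most $\lambda$. Both bounds follow by comparison.
\item Comparison gives $v_d^{-\lambda}(y)\le z\le v_d^{\lambda}(y)$, and (b) completes the proof.\qed
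\end{enumerate}

\section{Proof of Lemma~\ref{lem:kernel}}
The spanner is a $2$-approximate barycentric spanner of $\mathcal F$ within its linear span. Awerbuch and Kleinberg~\cite{AK08} compute one with $q^{O(1)}$ linear optimizations over the set, and here each of these is a scan of $\mathcal F$.

Represent each form by its coefficients with respect to the spanner, which lie in $[-2,2]$. Divide this cube into cells of side at most $1/(qD)$. Let $\mathcal K$ contain the spanner and one form from each nonempty cell. At any $y$, two forms in the same cell differ by at most $1/D$ times the largest absolute value of a spanner form. This gives the required inequality.
\qed

\end{document}
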